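# A short proof of the Hikami–Inoue complex volume formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hikami and Inoue expressed the complex volume of a hyperbolic two-bridge link complement (modulo $\pi^2/6$) and of a once-punctured torus bundle (modulo $\pi^2$) in terms of cluster variables. We prove both formulas by one short argument. The signs of the cluster coefficients coorient the faces of the triangulation. One telescoping product and one telescoping sum then give the gluing equations, completeness, and Neumann's flattening conditions. We also refine the two-bridge formula to one modulo $\pi^2$.

## 1. Introduction

Hikami and Inoue attach cluster variables with coefficients to the edges of the canonical triangulation of a two-bridge link complement. Their main theorem [HI, Theorem 4.9] computes $\mathrm{Vol}+i\,\mathrm{CS}$ from these variables modulo $\pi^2/6$. They obtain formulas modulo $\pi^2$ for twist knots [HI, Remark 4.10] and for once-punctured torus bundles [HI, Theorem 3.9].

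**Previous work.** The proof in [HI] passes to $y$-variables and checks the gluing and completeness equations on pictures of the cusp, once for torus bundles and in four cases for links. It then applies Zickert's theorem on edge parameters [Z] and Neumann's formula [N], using the unordered version of the latter for links.

Cho, Yoon and Zickert [CYZ] removed the corresponding check for a later construction of Hikami and Inoue, on octahedral triangulations. They construct an obstruction cocycle and invoke the theory of Ptolemy varieties [GTZ]. That route to the complex volume rests on decorated representations and relative group homology, by which it bypasses Neumann's parity condition (see [Y, §1.2]).

For two-bridge links, the gluing equations are solved recursively in [SW] and [C], and other volume formulas appear in [Ts] and [M]. I know of no other written proof of the formulas of [HI].

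**What is new.**

1. The mutation rule for coefficients is identified with a rule for propagating coorientations of faces. The folding conditions of [HI] say that these coorientations close up.
2. The coorientation gives Neumann's parity condition directly. The gluing and completeness equations follow from the flattening conditions and need no separate check. The proof uses no cusp pictures, $y$-variables or representations. It also uses neither Zickert's theorem nor Neumann's unordered theorem.
3. An explicit ordering of vertices gives a formula modulo $\pi^2$, in the same variables, for every hyperbolic two-bridge link.

We quote only the standard triangulations, Thurston's gluing criterion, Neumann's ordered formula, and two classical dilogarithm identities. The first three are also inputs to [HI].

**Borrowed ideas.** The function $h$ below is the logarithm of Penner's $h$-length [P], or of Zickert's short-edge label. That flattenings built from edge parameters satisfy the edge and cusp conditions is due to Zickert [Z]. Signs on triangles in Ptolemy relations appear in [K] and [GTZ]. Counting changes of face orientation along a path, and the symmetries of $\widehat L$ in Step 4, go back to [N].

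## 2. The theorem

### The triangulations

Let $S$ be the quotient of $\mathbb R^2\setminus\mathbb Z^2$ either by $\mathbb Z^2$ (the once-punctured torus) or by the group generated by half-turns about lattice points (the four-punctured sphere). A basis $(u,v)$ of $\mathbb Z^2$ triangulates $S$ by segments parallel to $u$, $v$ and $u+v$. Give these edges the *colours* $1,2,3\in\mathbb Z/3$, respectively.

The torus has one edge of each colour. The sphere is triangulated as the boundary of a tetrahedron, and colour $j$ is a pair of opposite edges, numbered $2j-1$ and $2j$ in [HI].

The move $R$ flips the edges of colour 1 and replaces $(u,v)$ by $(u+v,v)$. The move $L$ flips those of colour 2 and replaces $(u,v)$ by $(u,u+v)$. A flip $e\to e'$ lays an ideal tetrahedron on the quadrilateral around $e$. This tetrahedron has bottom edge $e$, top edge $e'$, and four *sides*. Thus a word $F_1\cdots F_N$ in $R,L$ gives $N$ layers of tetrahedra between triangulated *levels* $S_1,\dots,S_{N+1}$.

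We close this stack to an ideal triangulation $\mathcal T$ of a manifold $M$ in one of two ways.

* **Torus bundles** [FH, GF]. Take the torus and a word containing both letters. Glue $S_1$ to $S_{N+1}$ by the linear map matching their bases. Then $M$ is the bundle with monodromy $F_1\cdots F_N$.
* **Two-bridge links** [SW, GF]. Take the sphere and a continued fraction $r=[a_1,\dots,a_n]$ with positive entries, $n\ge2$ and $a_1,a_n\ge2$. The word is $R^{a_1-1}L^{a_2}R^{a_3}\cdots$, with last exponent $a_n-2$. Fold $S_1$ along colour 3. Fold $S_{N+1}$ along colour 2 if $n$ is even, and along colour 1 if $n$ is odd. Then $M=S^3\setminus K_r$.

To *fold* along a colour means to identify, for each of its two edges, the two adjacent triangles by the map fixing that edge. The other four edges become a single edge.

Within a tetrahedron we use the colours of the level below it, and give $e'$ the colour $j$ of $e$. Opposite edges then have equal colours. A numbering $0,1,2,3$ of the vertices is *standard* if the edges $01,02,03$ have colours $j,j+1,j-1$. It is *positive* if these three colours are a cyclic permutation of $1,2,3$. Put $\operatorname{sgn}=1$ for positive numberings and $\operatorname{sgn}=-1$ for the others.

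The colours occur in the same cyclic order around every triangle of every level. Hence the positive numberings define an orientation of $M$, which we use throughout.

### Cluster patterns

Each edge $e$ of each level carries a variable $x_e\in\mathbb C^*$ and a coefficient $\varepsilon_e\in\{\delta^m:m\in\mathbb Z\}$. Put $1\oplus\delta^m=\delta^{\min(0,m)}$. Let $\sigma_e,\tau_e\in\{\pm1\}$ be the values of $\varepsilon_e$ and $1\oplus\varepsilon_e$ at $\delta=-1$.

If $e$ has colour $j$, let $X_\pm$ be the product of the variables on the two sides of colour $j\pm1$ of its quadrilateral. In a *cluster pattern*, each flip $e\to e'$ acts by mutation:

$$\tau_e\,x_ex_{e'}=\sigma_eX_++X_-,\qquad \varepsilon_{e'}=\varepsilon_e^{-1},\tag{1}$$

and the coefficient of each side is multiplied by

$$1\oplus\varepsilon_e\quad(\text{colour }j+1),\qquad \frac{\varepsilon_e}{1\oplus\varepsilon_e}\quad(\text{colour }j-1).\tag{2}$$

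We impose the closing conditions of [HI].

* **Torus bundles.** All coefficients equal $1$, and the variables on $S_1$ and $S_{N+1}$ agree.
* **Two-bridge links.** On $S_1$, the values of $\sigma$ on colours $1,2,3$ are $(-1,1,-1)$ or $(1,-1,-1)$. On $S_{N+1}$, both fold edges have $\sigma=-1$. On each of these two levels, the four non-fold edges have equal variables.

In both cases $x$ is a function on the edges of $\mathcal T$. Put $\ell=\log x$, with all logarithms principal.

To a numbered tetrahedron we attach a triple $(z;p,q)$. For a standard numbering put

$$z=-\sigma_eX_-/X_+.\tag{3}$$

Under renumbering, $z$ transforms as the cross-ratio $\frac{(v_0-v_3)(v_1-v_2)}{(v_0-v_2)(v_1-v_3)}$. That is, double transpositions fix $z$, while $(01)$ and $(13)$ send it to $1/z$ and $1-z$. For every numbering, define $p,q$ by

$$\begin{aligned}\log z+p\pi i&=\ell_{03}+\ell_{12}-\ell_{02}-\ell_{13},\\ -\log(1-z)+q\pi i&=\ell_{02}+\ell_{13}-\ell_{01}-\ell_{23}.\end{aligned}\tag{4}$$

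They are integers by (1). Finally, set

$$\widehat L(z;p,q)=\mathrm{Li}_2(z)+\tfrac12\log z\log(1-z)+\tfrac{\pi i}2\bigl(q\log z+p\log(1-z)\bigr)-\tfrac{\pi^2}6 .$$

As in [HI], the pattern is *geometric* if all the numbers (3) lie in the upper half-plane. A *branching* is a numbering of every tetrahedron such that all face gluings preserve the order of vertices.

**Theorem.** *For a geometric cluster pattern satisfying the closing conditions, the shapes (3) give the complete hyperbolic structure of $M$. Moreover:*

**(a)** *With standard numberings,*
$$i\bigl(\mathrm{Vol}(M)+i\,\mathrm{CS}(M)\bigr)\equiv\sum_\Delta\widehat L(z_\Delta;p_\Delta,q_\Delta)\pmod{\pi^2/6}.$$

**(b)** *The triangulation $\mathcal T$ has a branching, and for any branching,*
$$i\bigl(\mathrm{Vol}(M)+i\,\mathrm{CS}(M)\bigr)\equiv\sum_\Delta\operatorname{sgn}(\Delta)\,\widehat L(z_\Delta;p_\Delta,q_\Delta)\pmod{\pi^2}.\tag{5}$$

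For links, (a) is Theorem 4.9 of [HI]. For torus bundles, (b) with the branching of Step 3 is their Theorem 3.9.

## 3. Two quoted results

Let $\mathcal T$ be an ideal triangulation of an oriented 3-manifold $M$ with torus cusps. In a positively numbered tetrahedron of shape $z$, the edges $E=01,03,02$ and their opposites have parameters
$$z_E=z,\qquad \frac1{1-z},\qquad 1-\frac1z,$$
respectively.

A *normal loop* is a closed path that avoids the edges, crosses faces transversally, and leaves each tetrahedron by a face other than the one by which it entered. It *passes* the edge $E$ common to those two faces.

A *cusp loop* is a normal loop in a cusp torus. Small loops around edges are included. Along a cusp loop, each edge passed has a sign $\pm$, according to whether it lies to the left or to the right.

**Thurston's criterion** [Th, Chapters 3–4]. *Suppose that all $\operatorname{Im}z_E>0$, that the arguments of the $z_E$ sum to $2\pi$ around each edge, and that $\prod z_E^{\pm1}=1$ along each cusp loop. Then the shapes give the complete hyperbolic structure of $M$.*

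A *flattening* assigns numbers $w_E$ to the edges of each tetrahedron, equal on opposite edges, such that $e^{w_E}=\pm z_E$ and $w_{01}+w_{02}+w_{03}=0$. Call $E$ *odd* if $e^{w_E}=-z_E$.

**Neumann's formula** [N, §§4 and 14]; see also [Y, Theorem 1.2]. *Suppose that the shapes give the complete hyperbolic structure, that $\mathcal T$ has a branching, and that a flattening satisfies:*

* **(N1)** *every normal loop passes an even number of odd edges;*
* **(N2)** *$\sum\pm w_E=0$ along every cusp loop.*

*Then (5) holds, where in the numbering given by the branching*
$$z=z_{01}^{\operatorname{sgn}},\qquad \log z+p\pi i=\operatorname{sgn}\cdot w_{01},\qquad -\log(1-z)+q\pi i=\operatorname{sgn}\cdot w_{03}.$$

## 4. Proof of the theorem

### Step 1. Telescoping

Let $\mathcal T$ be any triangulation as in §3, and let $x=e^\ell$ be a function on its edges. Suppose that every face is cooriented, that is, given a transverse direction. For an edge $E$ of a tetrahedron, put $\kappa_E=1$ if the two faces at $E$ both point in or both point out. Put $\kappa_E=-1$ otherwise.

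**Lemma.** *Suppose that in each tetrahedron opposite edges have equal $\kappa$, and that*
$$P_{01}+P_{02}+P_{03}=0,\qquad\text{where }P_{ab}=\kappa_{ab}\,x_{ab}x_{cd},\quad\{a,b,c,d\}=\{0,1,2,3\}.\tag{6}$$
*Put $z=-P_{03}/P_{02}$, and suppose that $\operatorname{Im}z>0$ for positive numberings. Then these shapes give the complete hyperbolic structure, and (5) holds for every branching, with $p,q$ given by (4).*

*Proof.* By (6), $z$ transforms as a cross-ratio under renumbering. So $z_{ab}=-P_{ad}/P_{ac}$ whenever the order $(a,b,c,d)$ is positive. For such an order put
$$w_{ab}=\ell_{ad}+\ell_{bc}-\ell_{ac}-\ell_{bd}.$$
Each face at $a$ contributes twice to $\kappa_{ab}\kappa_{ac}\kappa_{ad}$, so this product is $1$. Hence
$$e^{w_E}=-\kappa_Ez_E.$$
Thus $w$ is a flattening, and its triples $(z;p,q)$ are those of (4).

*Condition (N1).* At each face crossed by a normal loop, record $+1$ if the loop follows the coorientation and $-1$ otherwise. When the loop passes $E$, the product of the entry and exit signs is $-\kappa_E$. Each sign occurs once as an exit and once as an entry, so
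$$\prod(-\kappa_E)=1.\tag{7}$$
This is (N1).

*Condition (N2).* To the corner at $a$ of a face $abc$ assign
$$h(a;bc)=\ell_{bc}-\ell_{ab}-\ell_{ac}.$$
This number is the same from both sides of the face. Suppose that a cusp loop, near the vertex $a$, enters a tetrahedron through $abc$ and leaves through $abd$. Then
$$h(a;bc)-h(a;bd)=\pm w_{ab}.$$
The sign is that of the order $(a,b,c,d)$, so it records on which side of the loop $ab$ lies. Around the loop the left-hand sides telescope to zero. This is (N2).

*The hyperbolic structure.* Exponentiating (N2) and using (7) gives $\prod z_E^{\pm1}=1$ along every cusp loop. In particular, the angle sum at each edge is a positive multiple of $2\pi$. The six angles of each tetrahedron total $2\pi$. There are as many edges as tetrahedra, because the cusps have Euler characteristic zero. So every angle sum equals $2\pi$.

Thurston's criterion and Neumann's formula now apply. ∎

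### Step 2. The coefficients coorient the faces

Return to the cluster pattern. We give each triangle $f$ of each level a sign $t(f)$, with $+1$ meaning up and $-1$ meaning down, so that
$$t(f)\,t(g)=\sigma_e\quad\text{when }f,g\text{ are the two triangles of a level adjacent along }e.\tag{8}$$

For the torus, take $t\equiv1$. For the sphere, choose an edge of $S_1$ with $\sigma=1$. Put $t=1$ on its two triangles and $t=-1$ on the other two. Then (8) holds on $S_1$.

Consider a flip of an edge $e$ of colour $j$, and write $\sigma=\sigma_e$, $\tau=\tau_e$. Each top face shares its side of colour $j+1$ with one bottom face $f$. Give this top face the sign $\tau\,t(f)$. Its side of colour $j-1$ lies on the other bottom face, whose sign is $\sigma\,t(f)$.

So from bottom to top, $t$ is multiplied by $\tau$ at sides of colour $j+1$, and by $\sigma\tau$ at sides of colour $j-1$. These are the factors (2) at $\delta=-1$. Also, the signs of the two top faces have product $\sigma=\sigma_{e'}$. Hence (8) persists.

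A fold identifies two adjacent triangles and exchanges up with down. Their coorientations therefore agree in $M$ exactly when their signs $t$ are opposite. By (8), this is the closing condition $\sigma=-1$ on the fold edge. So all faces of $\mathcal T$ are cooriented.

Up means inward on a bottom face and outward on a top face. On the edges of colours $j,\,j+1,\,j-1$ of our tetrahedron we therefore have $\kappa=\sigma,\,-\tau,\,-\sigma\tau$. In a standard numbering,
$$P_{01}=\sigma x_ex_{e'},\qquad P_{02}=-\tau X_+,\qquad P_{03}=-\sigma\tau X_-.$$
Thus (6) is the exchange relation (1), and $-P_{03}/P_{02}$ is (3). The Lemma gives the hyperbolic structure, and (5) for every branching.

### Step 3. Branchings

**Torus bundles.** Direct the edges of each level along $u$, $v$ and $u+v$. The moves and the closing map preserve these directions, which order the vertices as follows.

| Move | Vertices in order | Colours of $01,02,03$ | sgn |
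|---|---|---|---|
| $R$ | $0,\ v,\ u+v,\ u+2v$ | $2,3,1$ | $+1$ |
| $L$ | $0,\ u,\ u+v,\ 2u+v$ | $1,3,2$ | $-1$ |

Index the variables of the lower level by colour. In both cases $z=x_ex_{e'}/x_3^2$, and the right-hand sides of (4) are $\ell_e+\ell_{e'}-2\ell_3$ and $2\ell_3-2\ell_{3-j}$. These are the data of [HI, Theorem 3.9].

**Two-bridge links.** Call the punctures $A,B,C,D$. Every tetrahedron has one vertex at each puncture. The two edges of a colour split the punctures into two pairs, and we call this partition their *type*. A flip preserves type.

Name the punctures so that the bottom fold has type $AB|CD$ and the top fold has type $AB|CD$ or $AC|BD$. A fold of type $AB|CD$ sends $ABC$ to $ABD$ and $ACD$ to $BCD$, so it respects the order $A<B<C<D$. If both folds have this type, use this order everywhere.

Otherwise the top fold respects $A<C<B<D$. In this case some layer flips the type $AD|BC$. Indeed, on $S_1$ this type has colour 1 or 2. Colour 1 is flipped by $F_1=R$. Colour 2 is flipped by the first $L$, unless the word contains no $L$. In that event $n=2$ and colour 2 is the top fold, whose type is not $AD|BC$.

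Choose such a layer. Use $A<B<C<D$ below it and on its tetrahedron with bottom edge $BC$. Use $A<C<B<D$ above it and on its tetrahedron with top edge $BC$. The two orders differ only on faces containing both $B$ and $C$, and each such face receives the same order from its two sides. This is a branching, and (b) is proved.

For the word $R^a$, choosing the last such layer gives the signs listed in [HI, Remark 4.10].

### Step 4. Forgetting the branching

To deduce (a) from (b), we show that $\operatorname{sgn}\cdot\widehat L$ is independent of the numbering modulo $\pi^2/6$.

By (4), double transpositions fix $(z;p,q)$, and $(13)$ sends it to $(1-z;-q,-p)$. For the involution $(01)$ we may assume $\operatorname{Im}z>0$. Then $\log(1-1/z)=\log(1-z)-\log z+\pi i$, so the new triple is $(1/z;-p,p+q+1)$.

The classical identities
$$\mathrm{Li}_2(z)+\mathrm{Li}_2(1-z)=\tfrac{\pi^2}6-\log z\log(1-z),$$
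$$\mathrm{Li}_2(z)+\mathrm{Li}_2(1/z)=-\tfrac{\pi^2}6-\tfrac12\log^2(-z)$$
give, on substitution,
$$\widehat L(z;p,q)+\widehat L(1-z;-q,-p)=-\tfrac{\pi^2}6,$$
$$\widehat L(z;p,q)+\widehat L(1/z;-p,p+q+1)=\tfrac{p\pi^2}2.$$
Both right-hand sides are multiples of $\pi^2/6$, and these permutations generate the symmetric group. This proves (a). ∎

**Example.** The figure-eight knot has $r=[2,2]$ and word $R$. Put $\omega=e^{\pi i/3}$. On colours $1,2,3$ of $S_1$, take variables $(1,1,\bar\omega)$ and coefficients $(1,\delta,\delta)$. With $V=2\operatorname{Im}\mathrm{Li}_2(\omega)=2.0298\ldots$, the sum in (a) is $2\widehat L(\omega;-1,0)=iV-\pi^2/2$. The sum in (b) is $\widehat L(\omega;0,-1)-\widehat L(\bar\omega;0,1)=iV$, in agreement with $\mathrm{CS}=0$.

## Appendix. Geometric patterns exist for all two-bridge links

The theorem, like those of [HI], starts from a geometric pattern. For existence, [HI] refer to the theorem that $\mathcal T$ is realized by positively oriented ideal tetrahedra [GF]. We show how these shapes lift to a cluster pattern for links. Nothing above depends on this appendix.

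In the complete structure, let $Z_e\in\mathbb C^*$ be the shape parameter of the wedge above a level, between its two triangles at $e$. Put $y_e=-1/Z_e$. A flip gives $y_{e'}=1/y_e$ and multiplies $y$ on each side $E$ by $z_E$. This factor is $1+y_e$ for colour $j+1$ and $y_e/(1+y_e)$ for colour $j-1$. By (1) and (2), the numbers $\sigma_eX_+/X_-$ change from level to level by the same rule, as in [FZ].

Fold edges have $y=-1$. By completeness, the three values of $y$ at each puncture have product $1$. So on $S_1$ the values on colours $1,2,3$ are $(y,-1/y,-1)$ for some $y$.

Take initial coefficients $\delta^{m_j}$ on colour $j$. Then $\sigma$ depends only on type, since each layer multiplies the coefficients of its sides by squares. Choose an allowed initial sign pattern for which the type of the top fold has $\sigma=-1$. Take initial variables $(1,1,s)$ with $s^2=(-1)^{m_1}/y$.

Then $\sigma_eX_+/X_-=y_e$ on every level. No variable vanishes, since $y_e\ne-1$ on flipped edges, and the pattern is geometric. At the top fold $X_+=X_-$, so the variables of the two non-fold colours agree up to sign. It remains to correct this sign.

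If the two folds have different types, replacing $s$ by $-s$ negates exactly one of these two colours.

If they have the same type, compare the exponents $m=(1,0,-1)$ and $m=(-1,0,1)$. The first move sends them to $(1,0,-1)$ and $(1,-2,1)$. Both lie in the cone $m_1\ge0\ge m_2$, $\sum m_j=0$. On this cone the moves act by
$$R:\ m\mapsto(m_1-m_2,\ m_2,\ -m_1),\qquad L:\ m\mapsto(m_1,\ m_2-m_1,\ -m_2).$$
They preserve the cone, and there $\tau=1$ for $R$ and $\tau=\sigma$ for $L$. So the signs in (1) differ between the two choices only in $\tau$ at the first layer. This again negates exactly one of the two non-fold colours at the top. In each case, one of the two choices satisfies the closing conditions. ∎
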